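\documentclass[12pt]{article}
\usepackage{latexsym,amsfonts,amsmath}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill\rule{.5em}{1em}\medskip}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}^2}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}
\sloppy
\title{Orientation, Yamabe invariant,\\ and Seiberg-Witten theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the Yamabe invariant of a $4$-manifold by using monopole classes of its two orientations simultaneously. The estimate involves their intersection number, and it can be stronger than what each class gives separately. By surgeries along tori in surface bundles, we obtain infinitely many minimal symplectic $4$-manifolds $M$ with $H_1(M,\Z)=0$ and signature zero such that
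$$Y(M)\le -4\sqrt2\pi\sqrt{(1+\delta)\,c_1^2(M)}$$
for a fixed $\delta>0$. Thus LeBrun's formula for K\"ahler surfaces fails for these manifolds in both orientations.
\end{abstract}

\section{Introduction}

The \emph{Yamabe invariant} of a smooth closed $4$-manifold $M$ is
$$Y(M)=\sup_{[g]}\ \inf_{\tilde g\in[g]}\frac{\int_M s_{\tilde g}\,d\mu_{\tilde g}}{(\int_M d\mu_{\tilde g})^{1/2}},$$
where $[g]$ runs over the conformal classes and $s$ is the scalar curvature. It makes no reference to an orientation. The Seiberg-Witten equations, which are the main tool for computing it, do depend on one.

Write $\chi$ for the Euler characteristic and $\tau$ for the signature. LeBrun \cite{lb1,lb2} proved that a minimal K\"ahler surface of nonnegative Kodaira dimension satisfies
\begin{equation}\label{formula}
Y(M)=-4\sqrt2\pi\sqrt{(2\chi+3\tau)(M)},
\end{equation}
and that blowing up does not change this value. Sung \cite{sung} showed that, when $b_2^+>1$, the value also survives connected sums and certain circle surgeries with manifolds having $b_2^+=0$ and $Y\ge0$. He also proved (\ref{formula}) for certain fiber sums of products of hyperbolic surfaces along tori. Suvaina \cite{suv} computed the invariant for a further class of symplectic manifolds. In each case the upper bound for $Y$ comes from the Seiberg-Witten theory of one preferred orientation.

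By Taubes' theorem \cite{taubes}, every minimal symplectic $4$-manifold of general type satisfies the inequality $\le$ in (\ref{formula}); see \cite{lb4}. Equality can fail for a simple reason. A holomorphic surface bundle with $\tau>0$ is also symplectic in the reversed orientation, and reversing the orientation changes only the right-hand side of (\ref{formula}). So the choice of orientation should be left free, as it is in Sung's question on blow-ups \cite[Question 1.1]{sung}.

\begin{question}\label{ques}
Let $M$ be a closed minimal symplectic $4$-manifold with $b_2^+(M)>1$. Does (\ref{formula}) hold for at least one orientation of $M$?
\end{question}

We answer this negatively by showing that the two orientations interact. Let $\overline M$ denote $M$ with the reversed orientation. Products of cohomology classes are always evaluated on $[M]$.

\begin{defn}
A class $c\in H^2(M,\R)$ is a \emph{monopole class} of $M$ if it is the first Chern class of a Spin$^c$ structure whose Seiberg-Witten equations have a solution for every metric.
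\end{defn}

\begin{thm}\label{th1}
Let $M$ be a smooth closed oriented $4$-manifold, $c$ a monopole class of $M$, and $c'$ a monopole class of $\overline M$. Put $a=c^2$ and $b=-c'^2$, and suppose $\max(a,b)>0$. Then $Y(M)<0$, and the number $S=Y(M)^2/32\pi^2$ satisfies $S\ge\max(a,b)$ and
\begin{equation}\label{mixed}
|c\cdot c'|\le\sqrt S\,\big(\sqrt{S-a}+\sqrt{S-b}\big).
\end{equation}
In particular, if $a=b$, then
\begin{equation}\label{equal}
Y(M)^2\ge16\pi^2\Big(a+\sqrt{a^2+(c\cdot c')^2}\Big).
\end{equation}
\end{thm}

The bound $S\ge\max(a,b)$ is LeBrun's. The additional content is (\ref{mixed}), which improves on it exactly when
$$(c\cdot c')^2>\max(a,b)\,|a-b|.$$
Its proof is short. The idea of letting several monopole classes constrain one period point is due to LeBrun \cite{lb3}, who applied it within a single orientation. The main task is to find manifolds on which the improvement occurs.

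\begin{thm}\label{th2}
There are a constant $\delta>0$ and closed connected $4$-manifolds $M_d$, $d=1,2,\dots$, with $\chi(M_d)\to\infty$, such that
\begin{enumerate}
\item $H_1(M_d,\Z)=0$, and $M_d$ has an orientation-reversing involution, so that $\tau(M_d)=0$;
\item $M_d$ is symplectic and contains no homologically essential smoothly embedded sphere, so that it is minimal in both orientations;
\item $Y(M_d)\le-4\sqrt2\pi\sqrt{(1+\delta)\,2\chi(M_d)}$.
\end{enumerate}
\end{thm}

The failure of (\ref{formula}) is therefore by a definite factor. Sung's gluing formula carries the estimate over to connected sums.

\begin{cor}\label{cor}
If $N$ is a smooth closed oriented $4$-manifold with $b_2(N)=0$, then
$$Y(M_d\#N)\le-4\sqrt2\pi\sqrt{(1+\delta)\,2\chi(M_d)}.$$
\end{cor}

Sung asked whether every orientable $M$ with $Y(M)\le0$ has an orientation for which $Y(M\#m\CPb)=Y(M)$ for all $m>0$. In the borderline case $Y(M)=0$, classical facts already give a counterexample, which we record.

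\begin{prop}\label{prop}
The manifold $M=K3\#(S^2\times S^2)$ has $Y(M)=0$, while both $Y(M\#\CP)$ and $Y(M\#\CPb)$ are positive.
\end{prop}

These results leave three things unsettled. We do not compute $Y(M_d)$ exactly, and our $\delta$ is small. We do not obtain simply connected examples in Theorem \ref{th2}. Finally, we do not decide Sung's question when $Y(M)<0$.

\section{Basic formulae of Yamabe invariant}

We use the following facts. First (see \cite{lb2,lb4}),
\begin{equation}\label{Is}
\inf_g\int_M s_g^2\,d\mu_g=
\begin{cases}Y(M)^2&\text{if }Y(M)\le0,\\ 0&\text{if }Y(M)\ge0.\end{cases}
\end{equation}

Given a metric, identify $H^2(M,\R)$ with the space of harmonic $2$-forms, and write $v=v^++v^-$ for the decomposition into self-dual and anti-self-dual parts. Then
\begin{equation}\label{pair}
v\cdot w=\langle v^+,w^+\rangle_{L^2}-\langle v^-,w^-\rangle_{L^2}.
\end{equation}

\begin{thm}[LeBrun \cite{lb1,lb3}]\label{lebrun}
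If $c$ is a monopole class of $M$, then every metric $g$ satisfies
$$\int_M s_g^2\,d\mu_g\ge32\pi^2\|c^+\|_{L^2}^2.$$
\end{thm}

When $b_2^+(M)>1$, a Spin$^c$ structure with nonzero Seiberg-Witten invariant gives a monopole class. This includes the invariants evaluated on products of classes in $H_1(M,\Z)$.

\begin{thm}[Taubes \cite{taubes}]\label{taubes}
If $(M,\omega)$ is a closed symplectic $4$-manifold with $b_2^+(M)>1$, then its canonical Spin$^c$ structure has Seiberg-Witten invariant $\pm1$. In particular $c_1(\omega)$ is a monopole class.
\end{thm}

\section{Computation of monopole classes}

We start from a surface bundle of nonzero signature, kill its first homology by surgeries along tori, and double the result along one more torus.

Several ingredients are borrowed. Kotschick \cite{kot} used the Seiberg-Witten invariants of surface bundles in both orientations. Killing homology by Luttinger surgeries on product tori follows Fintushel, Park and Stern \cite{FPS}. Changing the sign of the symplectic form on one side of a sum along tori is a device of McMullen and Taubes \cite{MT} and Smith \cite{smith}.

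\subsection{The bundle}

For an oriented bundle $\pi:E\to B$ of closed surfaces over a closed surface, let $e$ be the Euler class of the vertical tangent bundle. Since $p_1(E)=e^2$, we have
$$3\tau(E)=\langle e^2,[E]\rangle=\langle\pi_!(e^2),[B]\rangle.$$
Hence pulling back along a map of the base multiplies the signature by the degree. The next lemma is well known (compare \cite{EKKOS}).

\begin{lem}\label{section}
There is a surface bundle $X_0\to B_0$, with connected base of genus at least $2$, which has nonzero signature and a section with trivial normal bundle.
\end{lem}

\begin{proof}
Take a bundle $\pi:E\to B$ with $\tau(E)\ne0$, as constructed by Atiyah \cite{at} and Kodaira \cite{kod}. Its fiber class $f$ has $\langle e,f\rangle\ne0$, so there is $z\in H_2(E,\Z)$ with $z\cdot f\ne0$. Represent
$$\langle e,f\rangle z-\langle e,z\rangle f$$
by a map $u:B_0\to E$ from a connected surface of genus at least $2$. Then $\pi\circ u$ has nonzero degree, and $\langle u^*e,[B_0]\rangle=0$. The pull-back of $E$ along $\pi\circ u$ has nonzero signature, and $u$ defines a section of it with normal Euler number zero.
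\end{proof}

Let $g$ and $h$ be the genera of the fiber and the base of such a bundle $X_0$. Let $F_1$ and $B_1$ be surfaces of genus $4$ with one boundary component. Replace a fiberwise neighborhood $B_0\times D^2$ of the section by $B_0\times F_1$. Then pull back along a degree-one map $B\to B_0$, where $B\supset B_1$ has genus $h+4$ and the map collapses a neighborhood of $B_1$ to a point.

The result is a bundle $\pi:X\to B$ whose fiber $F\supset F_1$ has genus $g+4$. By Novikov additivity and the formula above,
\begin{equation}\label{numbers}
\tau(X)=\tau(X_0)\ne0,\qquad \chi(X)=4(g+3)(h+3).
\end{equation}
The manifold $X$ contains the product regions $B\times F_1$ and $B_1\times F$, whose product structures agree on $B_1\times F_1$. Fix positive area forms $\nu_F$ on $F$ and $\nu_B$ on $B$.

\begin{lem}\label{forms}
There are symplectic forms $\omega_+$ on $X$ and $\omega_-$ on $\overline X$, and a constant $t>0$, such that
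$$\omega_\pm=\pm\nu_F+t\nu_B$$
on both product regions. Their first Chern classes $c_\pm$ satisfy
\begin{equation}\label{products}
c_\pm^2=3\tau(X)\pm2\chi(X),\qquad c_+\cdot c_-=-3\tau(X),
\end{equation}
all products being evaluated on $[X]$.
\end{lem}

\begin{proof}
We carry out Thurston's construction \cite{thu} relative to the product regions. Write $\nu_F=\nu_1+d\theta$, with $\nu_1$ supported in the interior of $F_1$. The pull-back of $\nu_1$ to $B\times F_1$ extends by zero to a closed form $\eta_0$ on $X$.

Choose a finite open cover $\{U_i\}$ of $B$ and trivializations $p_i:\pi^{-1}(U_i)\to F$ that agree with the second projection on $U_i\times F_1$. Take $U_0\supset B_1$, with $p_0$ the product trivialization. Let $\{\rho_i\}$ be a subordinate partition of unity with $\rho_0=1$ on $B_1$, and set
$$\eta=\eta_0+d\Big(\sum_i(\rho_i\circ\pi)\,p_i^*\theta\Big).$$
This form is closed and equals $\nu_F$ on both product regions. As $p_i^*\nu_1=\eta_0$, its restriction to a fiber is the positive area form $\sum\rho_i\,p_i^*\nu_F$.

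Put $\omega_\pm=\pm\eta+t\pi^*\nu_B$. Since
$$\omega_\pm^2=\eta^2\pm2t\,\eta\wedge\pi^*\nu_B,$$
for large $t$ these forms are symplectic on $X$ and $\overline X$ respectively. The vertical bundle and its $\eta$-orthogonal complement split $TX$ symplectically for both forms. Hence $c_\pm=\pm e+e_B$, where $e_B$ is the pull-back of the Euler class of $B$. Now use $e^2=3\tau(X)$, $e\cdot e_B=\chi(X)$ and $e_B^2=0$.
\end{proof}

\subsection{Surgeries along tori}

By a \emph{handle} we mean an embedded torus with one boundary component. Choose disjoint handles
$$A_1,\dots,A_h\subset B-B_1,\qquad A'_1,\dots,A'_4\subset B_1,$$
$$C_1,\dots,C_g\subset F-F_1,\qquad C'_1,\dots,C'_4\subset F_1.$$
In each handle fix two simple closed curves meeting transversally once. These \emph{marked curves} give bases of $H_1(B,\Z)$ and $H_1(F,\Z)$.

A \emph{block} is the product of a handle of $B$ and a handle of $F$, at least one of which is primed. Every block lies in a product region of $X$, and different blocks are disjoint. Assign two blocks to each handle as follows:
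$$\begin{array}{l|l}
\text{handle}&\text{blocks}\\ \hline
A\in\{A_1,\dots,A_h,A'_1,A'_2\}&A\times C'_1,\quad A\times C'_2\\
A\in\{A'_3,A'_4\}&A\times C'_3,\quad A\times C'_4\\
C\in\{C_1,\dots,C_g,C'_1,C'_2\}&A'_3\times C,\quad A'_4\times C\\
C\in\{C'_3,C'_4\}&A'_1\times C,\quad A'_2\times C.
\end{array}$$
No block occurs twice, and $A_1\times C'_3$ does not occur.

Give each of the two marked curves of a handle one of its two blocks. In the block given to $\lambda$, let $T_\lambda$ be the product of $\lambda$ with a marked curve of the other factor. Let $T$ be a product of two marked curves in the unused block $A_1\times C'_3$. Each of these tori has a dual torus in its own block, namely the product of the two remaining marked curves, which meets it transversally once.

Near each of the tori there are coordinates $(x_1,x_2,y_1,y_2)\in(\R/\Z)^2\times\R^2$ in which the torus is $\{y=0\}$ and
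$$\nu_F=dx_1\wedge dy_1,\qquad t\nu_B=dx_2\wedge dy_2.$$

We perform a Luttinger surgery on each $T_\lambda$ in the direction of $\lambda$, in the explicit form given in \cite{ADK}. Suppose that $\lambda$ is the $x_1$-circle; otherwise exchange the indices. Let $V_r=\{|y_1|,|y_2|\le r\}$ with $r$ small. Choose a smooth function $\psi$ equal to $0$ on $(-\infty,-r/3]$ and to $1$ on $[r/3,\infty)$. Define a diffeomorphism $\varphi$ of $V_{2r}-V_r$ by
$$\varphi(x_1,x_2,y_1,y_2)=(x_1+\psi(y_1),x_2,y_1,y_2)\quad\text{if }y_2\ge r/2,$$
and by the identity elsewhere. It is smooth because $x_1$ is taken modulo $\Z$. Remove $V_r$ from $X$, and glue in the interior of $V_{2r}$ by $\varphi$.

The map $\varphi$ preserves $dx_1\wedge dy_1$ and $dx_2\wedge dy_2$ separately. Hence both $\omega_+$ and $\omega_-$ pass to the manifold $Z$ obtained by all these surgeries, and we keep their names. Let $P$ be the complement in $Z$ of a small open tubular neighborhood of $T$, and let
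$$M=P\cup_{\partial P}\overline P$$
be its double.

\begin{lem}\label{homology}
We have $H_1(M,\Z)=0$, $\tau(M)=0$, $\chi(M)=2\chi(X)$, and $b_2^\pm(M)=\chi(X)-1>1$.
\end{lem}

\begin{proof}
Let $Q$ be the complement in $X$ of tubular neighborhoods of $T$ and of all the $T_\lambda$. The map $H_1(Q,\Z)\to H_1(X,\Z)$ is onto, and its kernel is generated by the meridians. Each meridian bounds a punctured dual torus in $Q$, so this map is an isomorphism.

The surgery on $T_\lambda$ kills the sum of the meridian and $\pm\lambda$, and hence kills $\lambda$ in homology. The curves $\lambda$ in the fiber direction generate the image of $H_1(F,\Z)$, and those in the base direction project to a basis of $H_1(B,\Z)$. Together they generate $H_1(X,\Z)$. Thus $H_1(P,\Z)=0$, and $H_1(M,\Z)=0$ follows from the Mayer-Vietoris sequence.

Cutting and pasting along $3$-tori does not affect the Euler characteristic, so $\chi(M)=2\chi(X)$. Exchanging the two halves of $M$ reverses the orientation, so $\tau(M)=0$. The values of $b_2^\pm$ follow.
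\end{proof}

\subsection{The two classes}

\begin{thm}\label{classes}
There are symplectic forms on $M$ and on $\overline M$ whose first Chern classes $c$ and $c'$ satisfy
$$c^2=-c'^2=4\chi(X),\qquad c\cdot c'=-6\tau(X).$$
\end{thm}

\begin{proof}
On the two handles of the block containing $T$, choose closed $1$-forms with compact support in the interior, equal to $dx_1$ and $dx_2$ near the two factors of $T$. Their wedge product extends by zero to a closed $2$-form $\zeta$ on $Z$, with $\zeta|_T=dx_1\wedge dx_2$.

The torus $T$ is Lagrangian for both $\omega_\pm$. For small $\varepsilon>0$, each of the four forms
$$\omega_++\varepsilon\zeta,\quad-\omega_++\varepsilon\zeta,\quad\omega_-+\varepsilon\zeta,\quad-\omega_-+\varepsilon\zeta$$
is therefore symplectic, is a deformation of the corresponding unperturbed form, and restricts to $\varepsilon\,dx_1\wedge dx_2$ on $T$. The first two induce the orientation of $Z$, and the last two that of $\overline Z$.

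Take two copies of $Z$, with a form of the first kind on one copy and a form of the second kind on the other. The two copies of $T$ have the same area form, while the ambient orientations are opposite. So the identity map of the trivial normal bundle of $T$ reverses the symplectic normal orientations. By Gompf's symplectic sum theorem \cite[Theorem 1.4]{gompf}, the sum formed with this identification is symplectic, with the given forms retained away from the neck. As a smooth manifold this sum is the double $M$.

The pair $(\omega_++\varepsilon\zeta,\ \omega_-+\varepsilon\zeta)$ gives a symplectic form on $M$. The pair $(\omega_-+\varepsilon\zeta,\ -\omega_++\varepsilon\zeta)$ gives one on $\overline M$. Let $c$ and $c'$ be their first Chern classes.

To compute the products, write
$$M=Q\cup\overline Q\cup W,$$
where $W$ is a disjoint union of copies of $T^2\times D^2$ and one copy of $T^3\times[0,1]$. We take the neighborhoods defining $Q$ to contain all the regions where the surgeries and the sum were performed. On $Q\sqcup\overline Q$, the classes $c$ and $c'$ then restrict to
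$$(c_+,\ c_-)\qquad\text{and}\qquad(c_-,\ -c_+)$$
respectively.

The classes $e$ and $e_B$ vanish on each of our tori. Hence $c_\pm\in H^2(X,\R)$ can be represented by closed forms $f_\pm$ supported in the interior of $Q$. Let $\hat c$ and $\hat c'$ be the classes on $M$ given by $(f_+,f_-)$ and $(f_-,-f_+)$, extended by zero over $W$.

The differences $c-\hat c$ and $c'-\hat c'$ vanish on $Q\sqcup\overline Q$, so they have representatives supported in the interior of $W$. They therefore pair trivially with $\hat c$ and $\hat c'$. They also pair trivially with themselves and with each other, because $H_2(W)$ is carried by $\partial W$ and so the intersection form of $W$ is zero.

Thus we may compute with $\hat c$ and $\hat c'$. The second copy of $Q$ has the reversed orientation, and (\ref{products}) gives
\begin{align*}
c^2&=c_+^2-c_-^2=4\chi(X),\\
c'^2&=c_-^2-c_+^2=-4\chi(X),\\
c\cdot c'&=c_+\cdot c_--c_-\cdot(-c_+)=-6\tau(X).
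\end{align*}
\end{proof}

\section{Proof of Theorem \ref{th1}}

Fix a metric $g$, and put
$$S_g=\frac1{32\pi^2}\int_M s_g^2\,d\mu_g.$$
Reversing the orientation exchanges self-dual and anti-self-dual forms. Theorem \ref{lebrun}, applied to $M$ and to $\overline M$, therefore gives
$$\|c^+\|^2\le S_g,\qquad\|c'^-\|^2\le S_g.$$
By (\ref{pair}),
$$\|c^-\|^2=\|c^+\|^2-a\le S_g-a,\qquad\|c'^+\|^2=\|c'^-\|^2-b\le S_g-b.$$
In particular $S_g\ge\max(a,b)>0$. Using (\ref{pair}) again, with the Cauchy-Schwarz inequality,
\begin{align*}
|c\cdot c'|&\le\|c^+\|\,\|c'^+\|+\|c^-\|\,\|c'^-\|\\
&\le\sqrt{S_g}\,\big(\sqrt{S_g-b}+\sqrt{S_g-a}\big).
\end{align*}
Since $\inf_gS_g>0$, formula (\ref{Is}) shows that $Y(M)<0$ and $\inf_gS_g=S$. Letting $S_g\to S$ proves (\ref{mixed}).

If $a=b$, then (\ref{mixed}) reads $(c\cdot c')^2\le4S(S-a)$. Together with $S\ge a>0$ this gives
$$2S\ge a+\sqrt{a^2+(c\cdot c')^2},$$
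which is (\ref{equal}).

\section{Proof of Theorem \ref{th2} and Corollary \ref{cor}}

Fix a bundle $X_0$ as in Lemma \ref{section}, with fiber genus $g$, base genus $h\ge2$ and signature $\tau_0\ne0$. Pull it back along a connected $d$-fold covering of the base. The new bundle still has a section with trivial normal bundle. Its signature is $d\tau_0$, and its base has genus $d(h-1)+1$.

Apply the construction of Section 3 to this bundle, and call the resulting manifolds $X_d$ and $M_d$. By (\ref{numbers}),
$$\tau(X_d)=d\tau_0,\qquad\chi(X_d)=4(g+3)\big(d(h-1)+4\big).$$
Hence $\chi(M_d)=2\chi(X_d)\to\infty$, and
\begin{equation}\label{ratio}
\frac{|\tau(X_d)|}{\chi(X_d)}\ge\kappa:=\frac{|\tau_0|}{4(g+3)(h+3)}>0.
\end{equation}

Assertion 1 follows from Lemma \ref{homology} and the fact that $M_d$ is a double.

By Theorems \ref{classes} and \ref{taubes}, both $M_d$ and $\overline{M_d}$ are symplectic and have a nonzero Seiberg-Witten invariant. A manifold with $b_2^+>1$ and a nonzero Seiberg-Witten invariant contains no rationally essential embedded sphere of nonnegative self-intersection \cite{FS}. Any sphere has nonnegative self-intersection in one of the two orientations, and $H_2(M_d,\Z)$ is torsion-free. This proves assertion 2.

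The classes $c,c'$ of Theorem \ref{classes} are monopole classes of $M_d$ and $\overline{M_d}$, with
$$a=b=4\chi(X_d)=2\chi(M_d),\qquad|c\cdot c'|=6|\tau(X_d)|.$$
By Theorem \ref{th1} and (\ref{ratio}), we have $Y(M_d)<0$ and
$$Y(M_d)^2\ge32\pi^2\cdot2\chi(M_d)\cdot\frac{1+\sqrt{1+9\kappa^2/4}}2.$$
This is assertion 3, with
$$\delta=\frac{\sqrt{1+9\kappa^2/4}-1}{2}>0.$$

For the corollary we use Sung's gluing formula \cite[Section 3]{sung}. Suppose that $b_2^+(M)>0$ and $b_2^+(N)=0$. Glue a Spin$^c$ structure $\mathfrak s$ on $M$ to a Spin$^c$ structure on $N$ with $c_1^2=-b_2(N)$. The formula states that the resulting invariant of $M\#N$, evaluated on the product of a basis of $H_1(N,\Z)$ modulo torsion, equals the invariant of $\mathfrak s$ up to sign.

When $b_2(N)=0$, this applies to both $M_d\#N$ and $\overline{M_d}\#\overline N$. So $c$ and $c'$ remain monopole classes for the two orientations of $M_d\#N$. Their products are unchanged, and Theorem \ref{th1} gives the same bound as before.

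\section{Proof of Proposition \ref{prop}}

The manifold $M=K3\#(S^2\times S^2)$ is spin with nonzero signature, so $Y(M)\le0$ by Lichnerowicz's theorem. Both summands have nonnegative Yamabe invariant, so $Y(M)\ge0$ by Kobayashi's connected sum inequality \cite{koba}.

On the other hand,
$$(S^2\times S^2)\#\CP\cong2\CP\#\CPb,\qquad(S^2\times S^2)\#\CPb\cong\CP\#2\CPb,$$
and $K3\#\CP\cong4\CP\#19\CPb$ by \cite{MM}. Therefore
$$M\#\CP\cong5\CP\#20\CPb,\qquad M\#\CPb\cong4\CP\#21\CPb.$$
Both are connected sums of manifolds of positive scalar curvature, so both have positive Yamabe invariant.

\section{Examples}

For a product of two hyperbolic surfaces, the first Chern classes of the two product orientations are orthogonal. Theorem \ref{th1} then reduces to LeBrun's estimate, in agreement with (\ref{formula}). The same orthogonality holds for the double of such a product along a product torus.

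For a single surface bundle with $\tau>0$, the two classes are not orthogonal. By (\ref{products}), however,
$$(c_+\cdot c_-)^2=9\tau^2\le6\tau(2\chi+3\tau)=a(a-b),$$
so (\ref{mixed}) still gives no improvement. It could not do so for a holomorphic bundle, which satisfies (\ref{formula}).

The improvement for $M_d$ comes from the doubling. The signatures of the two halves cancel, so that $a=b$, while the change of sign on one half makes their contributions to $c\cdot c'$ add.

More generally, suppose that a manifold with $\tau=0$, $\chi>0$ and $b_2^+>1$ is symplectic in both orientations and satisfies (\ref{formula}). Then (\ref{equal}) forces every canonical class of one orientation to be orthogonal to every canonical class of the other.

\begin{thebibliography}{99}

\bibitem{at} M. F. Atiyah, {\em The signature of fibre-bundles}, in Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press (1969), 73--84.

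\bibitem{ADK} D. Auroux, S. K. Donaldson and L. Katzarkov, {\em Luttinger surgery along Lagrangian tori and non-isotopy for singular symplectic plane curves}, Math. Ann. {\bf 326} (2003), 185--203.

\bibitem{EKKOS} H. Endo, M. Korkmaz, D. Kotschick, B. Ozbagci and A. Stipsicz, {\em Commutators, Lefschetz fibrations and the signatures of surface bundles}, Topology {\bf 41} (2002), 961--977.

\bibitem{FPS} R. Fintushel, B. D. Park and R. Stern, {\em Reverse engineering small $4$-manifolds}, Algebr. Geom. Topol. {\bf 7} (2007), 2103--2116.

\bibitem{FS} R. Fintushel and R. Stern, {\em Immersed spheres in $4$-manifolds and the immersed Thom conjecture}, Turkish J. Math. {\bf 19} (1995), 145--157.

\bibitem{gompf} R. E. Gompf, {\em A new construction of symplectic manifolds}, Ann. of Math. {\bf 142} (1995), 527--595.

\bibitem{koba} O. Kobayashi, {\em Scalar curvature of a metric with unit volume}, Math. Ann. {\bf 279} (1987), 253--265.

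\bibitem{kod} K. Kodaira, {\em A certain type of irregular algebraic surfaces}, J. Analyse Math. {\bf 19} (1967), 207--215.

\bibitem{kot} D. Kotschick, {\em Signatures, monopoles and mapping class groups}, Math. Res. Lett. {\bf 5} (1998), 227--234.

\bibitem{lb1} C. LeBrun, {\em Four-manifolds without Einstein metrics}, Math. Res. Lett. {\bf 3} (1996), 133--147.

\bibitem{lb2} C. LeBrun, {\em Kodaira dimension and the Yamabe problem}, Comm. Anal. Geom. {\bf 7} (1999), 133--156.

\bibitem{lb3} C. LeBrun, {\em Four-manifolds, curvature bounds, and convex geometry}, in Riemannian Topology and Geometric Structures on Manifolds, Progr. Math. {\bf 271}, Birkh\"auser (2009), 119--152.

\bibitem{lb4} C. LeBrun, {\em On the scalar curvature of $4$-manifolds}, arXiv:2105.10785.

\bibitem{MM} R. Mandelbaum and B. Moishezon, {\em On the topological structure of non-singular algebraic surfaces in $\mathbb{CP}^3$}, Topology {\bf 15} (1976), 23--40.

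\bibitem{MT} C. T. McMullen and C. H. Taubes, {\em $4$-manifolds with inequivalent symplectic forms and $3$-manifolds with inequivalent fibrations}, Math. Res. Lett. {\bf 6} (1999), 681--696.

\bibitem{smith} I. Smith, {\em On moduli spaces of symplectic forms}, Math. Res. Lett. {\bf 7} (2000), 779--788.

\bibitem{sung} C. Sung, {\em Surgery, Yamabe invariant, and Seiberg-Witten theory}, J. Geom. Phys. {\bf 59} (2009), 246--255.

\bibitem{suv} I. Suvaina, {\em The Yamabe invariant of a class of symplectic manifolds}, arXiv:1410.1236.

\bibitem{taubes} C. H. Taubes, {\em The Seiberg-Witten invariants and symplectic forms}, Math. Res. Lett. {\bf 1} (1994), 809--822.

\bibitem{thu} W. P. Thurston, {\em Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. {\bf 55} (1976), 467--468.

\end{thebibliography}
\end{document}
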